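\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cc}{\mathfrak c}
\newcommand{\rp}{\mathfrak r_{\mathrm{pair}}}
\newcommand{\Ra}{\Rightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Topologizations of acts over uncountable monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Zariski topology, $G$-act, non-discrete topologization, cardinal
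characteristics of the continuum}
\subjclass{54H15, 54A35, 03E17}

\begin{document}

\begin{abstract}
Banakh, Protasov and Sipacheva proved that an act $X$ over a countable monoid $G$
carries a non-discrete Hausdorff topology with continuous shifts precisely when its
Zariski $G$-topology is non-discrete, and asked whether countability is needed. We
extend this criterion, together with the existence of $2^\cc$ hereditarily normal
$G$-topologies, to all monoids of cardinality $<\pp$, and we refute it in ZFC for a
transitive permutation group on a countable set. For countable $X$ we determine the
least cardinality of $G$ at which the criterion fails; it lies between
$\max\{\cov(\mathcal M),\cov(\mathcal N)\}$ and the pair-reaping number. For metrizable
topologies the corresponding cardinal is $\pp$. For monoids of arbitrary cardinality
we weaken the pseudocharacter hypothesis of the same authors and strengthen hereditary
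normality to hereditary paracompactness.
\end{abstract}

\maketitle

\section{Principal Problems}

The subject of this paper is the following question.

\begin{problem}\label{pr1}
How large can a family $G$ of self-maps of a set $X$ be, if finite systems of
inequalities are still to decide whether some non-discrete Hausdorff topology on $X$
makes all these maps continuous?
\end{problem}

To make the question precise, we use the terminology of \cite{BPS}. A {\em $G$-act} is
a set $X$ on which a monoid $G$ acts, the unit $1_G$ acting identically. The maps
$x\mapsto gx$ are its {\em shifts}, and a topology making them continuous is a
{\em $G$-topology}. The act is {\em $G$-topologizable} if it has a non-discrete
Hausdorff $G$-topology. The {\em Zariski $G$-topology} $\zeta_G$ is generated by the
sets $\{x:fx\ne gx\}$ and $\{x:fx\ne c\}$ with $f,g\in G$ and $c\in X$. Every Hausdorff
$G$-topology contains $\zeta_G$. Normal and paracompact spaces are assumed to be
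Hausdorff, and $\psi$ denotes the pseudocharacter.

Banakh, Protasov and Sipacheva \cite[Theorems 5.5 and 5.1]{BPS} proved the following.
\begin{itemize}
\item[(A)] If $G$ is countable and $\zeta_G$ is non-discrete, then $X$ has a
non-discrete metrizable $G$-topology and $2^\cc$ non-discrete hereditarily normal ones.
\item[(B)] If $\kappa$ is infinite and $|G|\le\kappa\le\psi(x_0,\zeta_G)$, then $X$ has
$2^{2^\kappa}$ hereditarily normal $G$-topologies with any prescribed infinite
pseudocharacter $\lambda\le\cf(\kappa)$ at $x_0$.
\end{itemize}
They left open the next problem \cite[Problem 5.6]{BPS}, singling out transitive,
faithful and free actions as cases of interest.

\begin{problem}\label{pr2}
Does the non-discreteness of $\zeta_G$ imply $G$-topologizability when the monoid (or
group) $G$ is uncountable?
\end{problem}

Criteria of this kind originate in Markov's theorem on countable groups \cite{Mar}.
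They were carried over to countable algebras by Podewski \cite{Pod} and Taimanov
\cite{Tai}; see also Kotov \cite{Kot}. Uncountable structures were treated by Podewski
and by Dutka and Ivanov \cite{DI}, and applications can be found in \cite{Sav}.
Podewski's condition, like (B), requires the Zariski topology to have large
pseudocharacter. Hesse \cite{Hesse} showed that Markov's criterion fails for group
topologies on uncountable groups. His example does not settle Problem~\ref{pr2}, which
concerns unary operations only. For permutation groups, a close relative of (A) is
Mekler's description of the countable groups of homeomorphisms of $\mathbb Q$
\cite{Mek}; see also \cite{Cam}. Finally, Zelenyuk \cite{Zel07} found a non-discrete
regular topology with continuous shifts and inversion on every infinite group, although
the relevant Zariski topology can have small pseudocharacter \cite{BP,BPS}. For general
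acts, (A) and (B) are the strongest results known to us.

We improve both statements and solve Problem~\ref{pr2}. The answers involve cardinals
$\theta(\kappa,\mu)$, defined by a coloring property which does not mention actions.
They satisfy $\kappa^+\le\theta(\kappa,\mu)\le2^\kappa$ and $\pp\le\theta(\w,\mu)$, and
$\theta=\theta(\w,\w)$ is at least $\max\{\cov(\mathcal M),\cov(\mathcal N)\}$.
\begin{itemize}
\item The inequality $\kappa\le\psi(x_0,\zeta_G)$ in (B) can be replaced by a weaker
condition, which for a group $G$ says only that all Zariski neighborhoods of $x_0$ have
at least $\kappa$ points. For $|G|\le\kappa$ it yields $2^{2^\kappa}$ hereditarily
paracompact $G$-topologies in which $x_0$ is non-isolated. It yields Hausdorff ones
whenever $|G|<\theta(\kappa,|X|)$, and this bound is exact (Theorem~\ref{main0}).
\item The $2^\cc$ hereditarily normal topologies in (A) exist for every $X$ as soon as
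$|G|<\pp$. For countable $X$ they exist if $|G|<\theta$, and a metrizable one exists if
$|G|<\pp$. The last two bounds are exact (Theorem~\ref{main}).
\item Problem~\ref{pr2} has a negative answer in ZFC, even for a transitive permutation
group on a countable set. For monoids or groups of cardinality $\aleph_1$ the answer is
independent of ZFC (Corollary~\ref{c:answer}).
\end{itemize}

Section~\ref{s:zar} introduces the weaker Zariski condition, and Section~\ref{s:tests}
the cardinals $\theta(\kappa,\mu)$. Topologies are constructed from filters in
Section~\ref{s:filters} and from colorings in Section~\ref{s:colorings}.
Section~\ref{s:examples} is devoted to counterexamples. The main theorems are
assembled in Section~\ref{s:main}.

\section{The $\kappa$-Zariski $G$-topology on a $G$-act}\label{s:zar}

Throughout the paper $\kappa$ is an infinite cardinal, and a set is {\em $\kappa$-small}
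if its cardinality is less than $\kappa$. The pseudocharacter of $\zeta_G$ takes into
account systems of inequalities with many shifts and many constants. We shall allow
many constants but only finitely many shifts.

\begin{definition}
The {\em $\kappa$-Zariski $G$-topology} $\zeta^\kappa_G$ on a $G$-act $X$ is generated
by the sets $\{x:fx\ne gx\}$ and $\{x:fx\notin C\}$, where $f,g\in G$ and $C\subset X$
is $\kappa$-small. A set $A\subset X$ {\em $\kappa$-accumulates} at a point $x_0$ if
$x_0\notin A$ and $x_0$ lies in the $\zeta_G^\kappa$-closure of $A$.
\end{definition}

Thus $\zeta^\w_G=\zeta_G$. Preimages of the generating sets under shifts have the same
form, so $\zeta^\kappa_G$ is a $G$-topology. All $\kappa$-small sets are closed in it,
and it is contained in each Hausdorff $G$-topology with this property.

The following notation will be used in all sections. Let $\F$ be the family of finite
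subsets of $G$ containing $1_G$, and fix $x_0\in X$. For $F\in\F$ and $y\in X$ put
$$
N_F(y)=\{fy:f\in F,\ fy\ne fx_0\}.
$$
For $C\subset X$ let $W(F,C)$ consist of all $y\in X$ such that
\begin{itemize}
\item $fy=gy$ implies $fx_0=gx_0$ for all $f,g\in F$, and
\item $N_F(y)\cap C=\emptyset$.
\end{itemize}
The second condition says that $fy\notin C\setminus\{fx_0\}$ for all $f\in F$. Hence the
sets $W(F,C)$ with $\kappa$-small $C$ form a base of $\zeta^\kappa_G$ at $x_0$. We write
$W(F)=W(F,\emptyset)$. By the first condition, each $y\in W(F)$ determines a map
$$
\pi_{F,y}:N_F(y)\to Fx_0,\qquad \pi_{F,y}(fy)=fx_0.
$$
If $y\ne x_0$, then $y\in N_F(y)$ and $\pi_{F,y}(y)=x_0$.

\begin{lemma}\label{l:disjoint}
A set $A\subset X\setminus\{x_0\}$ $\kappa$-accumulates at $x_0$ if and only if, for
each $F\in\F$, there are points $y_{F,\xi}\in A\cap W(F)$, $\xi<\kappa$, such that the
sets $N_F(y_{F,\xi})$, $\xi<\kappa$, are pairwise disjoint.
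\end{lemma}

\begin{proof}
If $A$ $\kappa$-accumulates at $x_0$, choose recursively
$y_{F,\xi}\in A\cap W\bigl(F,\bigcup_{\eta<\xi}N_F(y_{F,\eta})\bigr)$. Conversely, a
$\kappa$-small set $C$ misses one of $\kappa$ pairwise disjoint sets, so $W(F,C)$
contains some $y_{F,\xi}$.
\end{proof}

\begin{remark}\label{r:subact}
The points $x_0$ and $y_{F,\xi}$ generate a subact $Y$ with
$\kappa\le|Y|\le|G|+\kappa$, in which $A\cap Y$ $\kappa$-accumulates at $x_0$. Any
$G$-topology on $Y$ extends to a $G$-topology on $X$: take the topological sum of $Y$
and the discrete space $X\setminus Y$.
\end{remark}

\begin{proposition}\label{p:compare}
Let $X$ be a $G$-act and $x_0\in X$.
\begin{enumerate}
\item If $\kappa\le\psi(x_0,\zeta_G)$, then $x_0$ is non-isolated in $\zeta_G^\kappa$.
\item If all shifts are injective, then $x_0$ is non-isolated in $\zeta_G^\kappa$ if and
only if no $\zeta_G$-neighborhood of $x_0$ is $\kappa$-small.
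\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ be $\kappa$-small. Then $W(F,C)$ is an intersection of fewer than $\kappa$
Zariski neighborhoods of $x_0$, which gives (1). If the shifts are injective, then
$W(F,C)$ differs from the Zariski neighborhood $W(F)$ by a $\kappa$-small set. This
gives the ``if'' part of (2). The other part holds because $\kappa$-small sets are
closed in $\zeta^\kappa_G$.
\end{proof}

The converse of (1) fails for very natural acts. In the next example the
non-discreteness of $\zeta_G$ is known from Zelenyuk's work \cite{Zel07}; we include an
argument because we need the size of the neighborhoods.

\begin{example}\label{ex:groups}
Let $\Gamma$ be an infinite group, acted on by the group $G$ of all maps
$x\mapsto ax^{\pm1}b$, $a,b\in\Gamma$. Then every $\zeta_G$-neighborhood of $1$ has
cardinality $|\Gamma|=|G|$. On the other hand, for the power $\Gamma=\Sigma_3^\w$ of the
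symmetric group $\Sigma_3$ one has $\psi(1,\zeta_G)=\w$, by an example of Dikranjan and
Toller \cite[Example 2.7]{BPS}.
\end{example}

\begin{proof}
The uniform ultrafilters form a closed subsemigroup of $\beta\Gamma$, so one of them,
$p$, is an idempotent. By the Galvin--Glazer theorem, each member of $p$ contains a set
of the form $\{x,y,z,xy,xz,yz,xyz\}$; see \cite{HS}. It suffices to show that $p$
converges to $1$, that is, that every subbasic closed set $Z\in p$ contains $1$. Not
being a singleton, $Z$ has the form $\{w:aw=wb\}$ or $\{w:waw=b\}$, and we need $a=b$.

In the first case $xyb=axy=xby$, so $by=yb=ay$ and $a=b$. In the second case, for
$w\in\{y,z,yz\}$ we have $xwa=bw^{-1}x^{-1}=wax^{-1}$, so conjugation by $wa$ inverts
$x$. Hence conjugation by $a=(za)(yza)^{-1}(ya)$ also inverts $x$, and $b=xax=a$.
\end{proof}

\section{Tests and the cardinals $\theta(\kappa,\mu)$}\label{s:tests}

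Our notation for cardinal characteristics follows \cite{Blass}. In particular, $\pp$ is
the least cardinality of a downward directed family of infinite subsets of $\w$ without
an infinite pseudo-intersection. We use three classical theorems.
\begin{itemize}
\item There are $2^{2^\kappa}$ uniform ultrafilters on $\kappa$ (Posp\'\i\v sil
\cite{Pos}).
\item A product of at most $2^\kappa$ discrete spaces of cardinality $\le\kappa$ has
density $\le\kappa$ (Hewitt--Marczewski--Pondiczery, see \cite{Eng}). Consequently, the
finite partial functions from a set of cardinality $\le\cc$ to a countable set form a
$\sigma$-centered poset.
\item In a $\sigma$-centered poset, any family of fewer than $\pp$ dense sets is met by
a single filter (Bell \cite{Bell}).
\end{itemize}

\begin{definition}
A {\em $\kappa$-test} on a set $S$ is a family of $\kappa$ partial functions from $S$ to
$2=\{0,1\}$ whose domains are non-empty, pairwise disjoint, and bounded in size by one
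natural number. A coloring $c:S\to2$ {\em passes} the test if it extends one of its
members. For a cardinal $\mu\ge\kappa$, let $\theta(\kappa,\mu)$ be the least
cardinality of a family of $\kappa$-tests on $\mu$ such that no coloring passes all of
them. We put $\theta=\theta(\w,\w)$.
\end{definition}

Tests with one-point domains lead to the classical property B of families of sets
\cite{Mil}, and the lower bound in (1) below is Bernstein's argument for that property.
Clearly, $\theta(\kappa,\mu)$ does not increase with $\mu$.

\begin{proposition}\label{p:theta}
Let $\kappa\le\mu$.
\begin{enumerate}
\item $\kappa^+\le\theta(\kappa,\mu)\le2^\kappa$.
\item Given fewer than $\theta(\kappa,\mu)$ many $\kappa$-tests on $\mu$, some coloring
extends $\kappa$ members of each of them.
\item $\pp\le\theta(\w,\mu)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. From at most $\kappa$ tests we can recursively select members with disjoint domains
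and extend their union to a coloring. For the upper bound, take the tests
$\{\{(s,\e)\}:s\in B\}$, where $\e\in2$, $B\subset\kappa$ and $|B|=\kappa$. Each coloring
is constant on some such $B$ and so fails one of these tests.

2. Split each test into $\kappa$ tests. By (1), their total number remains below
$\theta(\kappa,\mu)$.

3. Fewer than $\pp$ many $\w$-tests involve a set $S$ of at most $\cc$ points. For each
test, the finite partial colorings of $S$ extending one of its members form a dense set.
Apply Bell's theorem.
\end{proof}

The {\em pair-reaping number} $\rp$ \cite{Min,HMM} is the least cardinality of a family
$\mathcal R$ of infinite subsets of $[\w]^2$ such that every coloring $\w\to2$ is
constant on all but finitely many pairs from some $R\in\mathcal R$. It is known that
$\rp\le\mathfrak r$ \cite{Min}. The next proposition locates $\theta$; in particular,
$\theta=\rp$ whenever $\rp\le\mathfrak d$.

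\begin{proposition}\label{p:bounds}
$\max\bigl\{\cov(\mathcal M),\cov(\mathcal N),\min\{\mathfrak d,\rp\}\bigr\}
\le\theta\le\rp$.
\end{proposition}

\begin{proof}
The domains in a test are disjoint and of bounded size, so the colorings which fail it
form a closed null, and hence nowhere dense, subset of $2^\w$. This gives the first two
lower bounds.

Every infinite $R\subset[\w]^2$ contains an infinite matching or an infinite star. To a
matching assign a test consisting of non-constant functions on its edges. To a star
assign the two tests which ask for a leaf of color $0$ and for a leaf of color $1$. By
Proposition~\ref{p:theta}(2), for fewer than $\theta$ sets $R$ there is a coloring which
is non-constant on infinitely many pairs from each of them. So $\theta\le\rp$.

Now let $T_\alpha$, $\alpha<\lambda$, be $\w$-tests on $\w$, where
$\lambda<\min\{\mathfrak d,\rp\}$. We shall repeatedly {\em thin} them, that is, replace
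them by infinite subfamilies. First arrange that all domains in $T_\alpha$ have the same
size $k_\alpha$. Take an increasing $f_\alpha:\w\to\w$ such that each interval
$[m,f_\alpha(m))$ contains a domain from $T_\alpha$. As $\lambda<\mathfrak d$, there is
an increasing $h$ with $h(m)>m$ for all $m$ which exceeds each $f_\alpha\circ f_\alpha$
infinitely often. Put $J_n=[h^n(0),h^{n+1}(0))$. If $m\in J_n$ and
$h(m)>f_\alpha(f_\alpha(m))$, then $[m,f_\alpha(m))\subset J_n$ or
$[f_\alpha(m),f_\alpha(f_\alpha(m)))\subset J_{n+1}$. So the set $M_\alpha$ of those $n$
for which $J_n$ contains a domain from $T_\alpha$ is infinite.

Since $\lambda<\mathfrak r$, repeated splitting gives disjoint sets $L_1,L_2,\dots$, each
having infinite intersection with every $M_\alpha$. Thin $T_\alpha$ so that its domains
lie in $\bigcup\{J_n:n\in L_{k_\alpha}\}$. Tests with different $k_\alpha$ now live on
disjoint sets and can be treated separately, so assume that $k_\alpha=k$ for all
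$\alpha$.

For each pair $i<j<k$ in turn, use $\lambda<\rp$ to find a coloring which, after
thinning, distinguishes the $i$th and the $j$th point of every domain. Together these
colorings form a map $e:\w\to l$, $l\in\w$, which is injective on all remaining domains.
For each $j<l$ in turn, use $\lambda<\mathfrak r$ to find a coloring $c_j$ which, after
thinning, agrees with each member $t$ of each test on the set $\dom(t)\cap e^{-1}(j)$ of
at most one point. Then $s\mapsto c_{e(s)}(s)$ passes all the tests.
\end{proof}

\section{$G$-topologies on $G$-acts generated by filters}\label{s:filters}

Let $(y_i)_{i\in I}$ be a family of points of $X$ and $u$ a filter on $I$. As in
\cite[Section 3]{BPS}, consider the family $\tau_u$ of all $U\subset X$ such that
$$
gx_0\in U\ \Ra\ \{i\in I:gy_i\in U\}\in u\qquad\mbox{for every }g\in G.
$$
This is a $G$-topology, and $x_0$ lies in the closure of $\{y_i:i\in E\}$ for every
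$E\in u$.

Each term of a discriminate sequence in \cite{BPS} takes care of an initial segment of
$G$. In the next proof it takes care of finitely many shifts, and the filter does the
rest. The resulting forest is similar to the one produced by a strongly discrete filter
on a group; see \cite{Zel11}.

\begin{theorem}\label{t:forest}
If $|G|\le\kappa$ and $A$ $\kappa$-accumulates at $x_0$, then $X$ admits $2^{2^\kappa}$
$G$-topologies with the following properties:
\begin{enumerate}
\item $x_0$ lies in the closure of $A$;
\item all $\kappa$-small sets are closed, and $X$ is a countable union of closed
discrete sets;
\item every family of open sets has a disjoint open refinement with the same union.
\end{enumerate}
In particular, these topologies are zero-dimensional, hereditarily paracompact, and of
countable pseudocharacter.
\end{theorem}

\begin{proof}
Fix a bijection $\alpha\mapsto(F_\alpha,n_\alpha,\xi_\alpha)$ of $\kappa$ onto
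$\F\times\w\times\kappa$. Recursively choose $y_\alpha\in A\cap W(F_\alpha,C_\alpha)$ and
put $N_\alpha=N_{F_\alpha}(y_\alpha)$, where $C_\alpha$ is the $\kappa$-small set
$$
C_\alpha=\bigcup_{\beta\le\alpha}F_\beta x_0\cup\bigcup_{\beta<\alpha}N_\beta.
$$
The sets $N_\alpha$ are pairwise disjoint, so the maps $\pi_{F_\alpha,y_\alpha}$ combine
to a map $\pi$ from $N=\bigcup_{\alpha<\kappa}N_\alpha$ to $X$. Give the points of
$X\setminus N$ rank $0$ and the points of $N_\alpha$ rank $1+\alpha$. If $z\in N_\alpha$,
then $\pi(z)\in F_\alpha x_0\subset C_\beta$ for all $\beta\ge\alpha$. Hence $\pi$
strictly decreases the rank.

For each uniform ultrafilter $v$ on $\kappa$, choose an ultrafilter $u$ on $\kappa$
containing the sets
$$
\{\alpha:F_\alpha\supset F,\ n_\alpha\ge n,\ \xi_\alpha\in V\},\qquad
F\in\F,\ n\in\w,\ V\in v.
$$
The map $\alpha\mapsto\xi_\alpha$ sends $u$ to $v$, so we obtain $2^{2^\kappa}$ distinct
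uniform ultrafilters $u$. The topology $\tau_u$ satisfies (1). For each $g\in G$,
\begin{equation}\label{eq:child}
gy_\alpha=gx_0\quad\mbox{or}\quad
\bigl(gy_\alpha\in N_\alpha\mbox{ and }\pi(gy_\alpha)=gx_0\bigr)
\end{equation}
holds whenever $g\in F_\alpha$, and thus for $u$-almost all $\alpha$.

\begin{claim}
The topology $\tau_u$ satisfies \textup{(2)} and determines $u$.
\end{claim}

\begin{proof}
By \eqref{eq:child}, a set $B$ is closed whenever
$\{\alpha:B\cap N_\alpha\ne\emptyset\}\notin u$. This applies to $\kappa$-small sets and
to all subsets of $X\setminus N$ and of $\bigcup\{N_\alpha:n_\alpha=n\}$, $n\in\w$,
which proves (2). Since $y_\alpha\in N_\alpha$, it also shows that
$\{y_\alpha:\alpha\in E\}$ is closed for $E\notin u$. For $E\in u$ this set is not
closed, as it omits its limit point $x_0$.
\end{proof}

\begin{claim}
The topology $\tau_u$ satisfies \textup{(3)}.
\end{claim}

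\begin{proof}
Let $\U\subset\tau_u$ and $O=\bigcup\U$. By recursion on the rank, assign to each
$z\in O$ a set $r(z)\in\U$ containing $z$. If $z\in N$, $\pi(z)\in O$ and
$z\in r(\pi(z))$, put $r(z)=r(\pi(z))$. Otherwise take any member of $\U$ containing $z$.
The fibers of $r$ partition $O$ and refine $\U$.

Suppose that $r(gx_0)=U$. For $u$-almost all $\alpha$ we have both $gy_\alpha\in U$ and
\eqref{eq:child}, and therefore $r(gy_\alpha)=U$. So the fibers are open.
\end{proof}

By (2), each point is closed and is a $G_\delta$-set. Applying (3) to the cover
$\{U,X\setminus\{z\}\}$, where $z\in U\in\tau_u$, we find a clopen neighborhood of $z$
inside $U$. Finally, (3) gives a disjoint open refinement for every open cover of every
subspace.
\end{proof}

When $|G|>\kappa$, there may be no room for such a forest. For $|G|<\pp$ we replace it
by a map to the binary tree. Claim~\ref{cl:code} is a variant of Solovay's almost
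disjoint coding \cite{MS}.

\begin{theorem}\label{t:normal}
If $|G|<\pp$ and $A$ $\w$-accumulates at $x_0$, then $X$ admits $2^\cc$ hereditarily
normal $G$-topologies in which $x_0$ lies in the closure of $A$.
\end{theorem}

\begin{proof}
By Remark~\ref{r:subact} we may assume that $|X|<\pp$. Fix an injection $z\mapsto b_z$ of
$X$ into $2^\w$.

Let $F\in\F$ and $n\in\w$. Given a finite partial function $p$ from $X$ to $2^{<\w}$, we
can pick $y\in A\cap W(F,\dom(p))$ and extend $p$ to $N_F(y)$ by
$z\mapsto b_{\pi_{F,y}(z)}|n$. Thus each pair $(F,n)$ determines a dense set, and Bell's
theorem yields a map $\rho:X\to2^{<\w}$ and points $y_{F,n}\in A$ such that
\begin{equation}\label{eq:rho}
gy_{F,n}=gx_0\quad\mbox{or}\quad\rho(gy_{F,n})=b_{gx_0}|n
\qquad\mbox{for all }g\in F.
\end{equation}
For a free ultrafilter $v$ on $\w$, let $u$ be the filter on $\F\times\w$ generated by
the sets $\{(F,n):F\supset F_0,\ n\in V\}$ with $F_0\in\F$ and $V\in v$. Then $x_0$ lies
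in the $\tau_u$-closure of $A$.

For $E\subset\w$ let $L_E$ be the set of all $z$ such that the length $|\rho(z)|$ belongs
to $E$. If $E\notin v$, then by \eqref{eq:rho} all subsets of $L_E$ are closed. In
particular, $\tau_u$ is a $T_1$-topology. If $E\in v$, then $A\cap L_E$ is not closed,
because it contains $y_{F,n}$ for all $n\in E$. So we get $2^\cc$ distinct topologies.

Now let $P,Q$ be closed in $\tau_u$. For a partial function $\phi$ from $2^{<\w}$ to $2$
and a point $z$ with $\rho(z)\in\dom(\phi)$, put
$$
h_\phi(z)=\begin{cases}
0&\mbox{if }z\in P,\\
1&\mbox{if }z\in Q\setminus P,\\
\phi(\rho(z))&\mbox{otherwise.}
\end{cases}
$$

\begin{claim}\label{cl:code}
There is $\phi:2^{<\w}\to2$ such that, for every $z\in X$, the equality
$\phi(b_z|n)=h_\phi(z)$ holds for all sufficiently large $n$.
\end{claim}

\begin{proof}
Consider the triples $(m,\phi,K)$, where $m\in\w$, $\phi:2^{\le m}\to2$, and $K\subset X$
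is a finite set such that $|\rho(z)|\le m$ and $\phi(b_z|m)=h_\phi(z)$ for all $z\in K$.
Say that $(m',\phi',K')$ extends $(m,\phi,K)$ if $m'\ge m$, $\phi'\supset\phi$,
$K'\supset K$, and
$$
\phi'(b_z|n)=h_\phi(z)\qquad\mbox{for }z\in K\mbox{ and }m\le n\le m'.
$$
Finitely many triples with the same $m$ and $\phi$ have a common extension, obtained by
uniting their sets $K$. So this poset is $\sigma$-centered.

For $z\in X$ and $n\in\w$, the triples with $z\in K$ and $m\ge n$ are dense. Indeed,
given $(m,\phi,K)$, choose $m'>\max\{m,n,|\rho(z)|\}$ such that $b_z|m'\ne b_{z'}|m'$ for
all $z'\in K\setminus\{z\}$. Extend $\phi$ by $\phi'(t)=\phi(t|m)$ for $m<|t|\le m'$, with
the one exception $\phi'(b_z|m')=h_{\phi'}(z)$. There is no circularity, as
$|\rho(z)|<m'$. Then $(m',\phi',K\cup\{z\})$ is an extension of the required kind.

Take a filter meeting all these dense sets. The union of the functions occurring in it
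is as required.
\end{proof}

Put $U=h_\phi^{-1}(0)\setminus Q$ and $V=h_\phi^{-1}(1)\setminus P$. These sets are
disjoint and contain $P\setminus Q$ and $Q\setminus P$, respectively. Suppose that
$gx_0\in U$. For $u$-almost all $(F,n)$ we have $g\in F$, $\phi(b_{gx_0}|n)=0$, and
$z=gy_{F,n}\notin Q$, the last because $Q$ is closed. By \eqref{eq:rho}, either $z=gx_0$
or $\phi(\rho(z))=0$, and in both cases $z\in U$. Thus $U$ is open, and the same argument
applies to $V$. Taking for $P,Q$ the closures of two separated sets, we see that $\tau_u$
is hereditarily normal.
\end{proof}

\section{$G$-topologies on $G$-acts generated by colorings}\label{s:colorings}

Generating an invariant topology by the translates of suitably chosen sets is a familiar
method for permutation groups; cf.\ \cite{Mek,Cam}. Tests express exactly what is needed
from these sets.

\begin{lemma}\label{l:color}
Suppose that $A$ $\kappa$-accumulates at $x_0$ and $|G|+|X|<\theta(\kappa,|X|)$. Then
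there are a set $I\supset\w$ with $|I|=|X|$ and colorings $c_i:X\to2$, $i\in I$, which
separate the points of $X$ and have the following property. For every $F\in\F$, every
non-empty finite $J\subset I$, every $e:J\times Fx_0\to2$ and every $\kappa$-small
$C\subset X$, there is $y\in A\cap W(F,C)$ such that
$$
c_i(fy)=e(i,fx_0)\qquad\mbox{whenever }i\in J,\ f\in F\mbox{ and }fy\ne fx_0.
$$
\end{lemma}

\begin{proof}
Let $I$ be the disjoint union of $\w$ and $\{(a,b)\in X^2:a\ne b\}$, and take the points
$y_{F,\xi}$ from Lemma~\ref{l:disjoint}. For fixed $F,J,e$, the functions
$$
J\times N_F(y_{F,\xi})\to2,\qquad(i,z)\mapsto e\bigl(i,\pi_{F,y_{F,\xi}}(z)\bigr),
\qquad\xi<\kappa,
$$
form a $\kappa$-test on $I\times X$. There are at most $|G|+|X|$ such tests. By
Proposition~\ref{p:theta}(2), some $c:I\times X\to2$ extends $\kappa$ members of each.

For every pair $i=(a,b)\in I$, redefine $c(i,a)=0$ and $c(i,b)=1$. This spoils at most
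$2|J|$ members of the test above. Among the remaining $\kappa$ members extended by $c$,
there is one with $N_F(y_{F,\xi})\cap C=\emptyset$. So the colorings $c_i=c(i,\cdot)$ are
as required.
\end{proof}

\begin{theorem}\label{t:zero}
If $A$ $\kappa$-accumulates at $x_0$ and $|G|<\theta(\kappa,|X|)$, then $X$ admits
$2^\cc$ zero-dimensional Hausdorff $G$-topologies $\tau$ such that $x_0$ lies in the
closure of $A$ with respect to the supremum $\tau\vee\zeta^\kappa_G$.
\end{theorem}

\begin{proof}
The subact $Y$ from Remark~\ref{r:subact} satisfies
$|G|+|Y|\le|G|+\kappa<\theta(\kappa,|X|)\le\theta(\kappa,|Y|)$. So we may assume that
$X=Y$ and apply Lemma~\ref{l:color}. For $n\in\w$ and $E\subset\w$ put
$$
R_n=\{z:c_n(z)\ne c_n(x_0)\mbox{ and }c_k(z)=c_k(x_0)\mbox{ for }k<n\},\qquad
R_E=\bigcup_{n\in E}R_n.
$$
Let $\chi_E:X\to2$ be the characteristic function of $R_E$. For a free ultrafilter $v$ on
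$\w$, let $\sigma_v$ be the weakest topology making the functions $c_i\circ g$ and
$\chi_E\circ g$ continuous for all $i\in I$, $E\notin v$ and $g\in G$. It is a
zero-dimensional Hausdorff $G$-topology.

\begin{claim}
If $E\in v$, then $x_0$ lies in the closure of $A\cap R_E$ with respect to
$\sigma_v\vee\zeta^\kappa_G$.
\end{claim}

\begin{proof}
Fix $F\in\F$, a finite $J\subset I$, sets $E_1,\dots,E_l\notin v$ and a $\kappa$-small
set $C$. We need $y\in A\cap R_E\cap W(F,C)$ such that none of the functions $c_i$,
$i\in J$, and $\chi_{E_j}$, $j\le l$, distinguishes $fy$ from $fx_0$ for $f\in F$.

Choose $n\in E\setminus(J\cup E_1\cup\dots\cup E_l)$ greater than every $k$ with
$R_k\cap Fx_0\ne\emptyset$. Lemma~\ref{l:color} gives $y\in A\cap W(F,C)$ such that, for
each $f\in F$ with $fy\ne fx_0$,
$$
c_n(fy)\ne c_n(fx_0)\quad\mbox{and}\quad
c_i(fy)=c_i(fx_0)\mbox{ for }i\in J\cup\{0,\dots,n-1\}.
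$$
Consider such an $f$. If $fx_0\in R_k$ for some $k$, then $k<n$ and $fy\in R_k$. If
$fx_0$ lies in no $R_k$, then $fy\in R_n$. In both cases
$\chi_{E_j}(fy)=\chi_{E_j}(fx_0)$ for all $j$. For $f=1_G$ the second case occurs, so
$y\in R_n\subset R_E$.
\end{proof}

For $E\notin v$, the set $R_E$ is closed in $\sigma_v$ and omits $x_0$. Together with the
claim, this shows that $\sigma_v$ determines $v$.
\end{proof}

\begin{theorem}\label{t:metric}
Suppose that $|G|<\pp$, that $G$ or $X$ is countable, and that $A$ $\w$-accumulates at
$x_0$. Then $X$ has an ultrametric for which every shift is Lipschitz and some sequence
in $A$ converges to $x_0$.
\end{theorem}

\begin{proof}
The subact $Y$ from Remark~\ref{r:subact} is countable. An ultrametric $d\le1$ on $Y$ with
the required properties extends to $X$ by making all new non-zero distances equal to $1$.
So assume that $X$ is countable, and take the colorings from Lemma~\ref{l:color}. Let
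$\mathcal E$ be the family of equivalence relations
$$
\{(z,z'):c_i(fz)=c_i(fz')\mbox{ for all }i\in J,\ f\in F\},
$$
where $F\in\F$ and $J\subset I$ is finite and non-empty. This family is downward
directed, has cardinality $<\pp$, and its intersection is the diagonal. By
Lemma~\ref{l:color}, applied to the sets $FH$ and to $e(i,z)=c_i(z)$, for every
$E\in\mathcal E$ and $H\in\F$ there is $y\in A$ such that $(hx_0,hy)\in E$ for all
$h\in H$.

Consider the countable set of all tuples $(y,R^0,\dots,R^m)$, where $y\in A$, $m\in\w$,
and $R^0\subset\dots\subset R^m$ are finite subsets of $X^2$ with $(x_0,y)\in R^0$. For
$E\in\mathcal E$, $F\in\F$ and $n\in\w$, let $P(E,F,n)$ consist of the tuples satisfying
$$
m\ge n,\qquad R^m\subset E,\qquad
(f\times f)(R^k)\subset R^{k+1}\mbox{ for all }f\in F,\ k<m.
$$
This set contains a tuple for each $m\ge n$: choose $y$ as above for $H=F^m$, and put
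$R^k=\{(hx_0,hy):h\in F^k\}$, where $F^0=\{1_G\}$. So the sets $P(E,F,n)$ are infinite.
They form a downward directed family of cardinality $<\pp$ and hence have an infinite
pseudo-intersection. From it select distinct tuples $(y_n,R^0_n,\dots,R_n^{m_n})$,
$n\in\w$, with $m_n\ge n$.

Let $D_j$ be the equivalence relation on $X$ generated by $\bigcup_{n\ge j}R_n^{n-j}$.
Then $D_{j+1}\subset D_j$. Each $E\in\mathcal E$ contains $R_n^{m_n}$ for almost all $n$,
and hence contains $D_j$ for large $j$. So $\bigcap_jD_j$ is the diagonal, and
$$
d(z,z')=\inf\bigl(\{1\}\cup\{2^{-j}:(z,z')\in D_j\}\bigr)
$$
is an ultrametric. Since $(x_0,y_n)\in R^0_n\subset D_n$, we have $y_n\to x_0$.

For $g\in G$ there is $j_g\ge1$ such that $(g\times g)(R_n^k)\subset R_n^{k+1}$ whenever
$n\ge j_g$ and $k<m_n$. Then $(g\times g)(D_{j+1})\subset D_j$ for $j\ge j_g$. Thus $g$
at most doubles the distances below $2^{-j_g}$. As $d\le1$, the shift $g$ is Lipschitz
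with constant $2^{j_g}$.
\end{proof}

\section{Non-topologizable $G$-acts with non-discrete Zariski $G$-topology}
\label{s:examples}

We begin with groups. The device of distinguishing $2^\kappa$ objects by their finite
traces comes from Hausdorff's construction of independent families.

\begin{theorem}\label{t:group}
On a set $X$ of any infinite cardinality $\kappa$ there is a transitive permutation group
$G$ of cardinality $2^\kappa$ such that every non-empty $\zeta_G$-open set has
cardinality $\kappa$, but every Hausdorff $G$-topology is discrete.
\end{theorem}

\begin{proof}
For a non-empty finite set $s\subset\kappa$, form the free product of cyclic groups
$Z_{s,t}$, $t\subset s$, each of order $|s|$. A free product of finitely many finite
groups is residually finite. So it has a finite quotient $\Gamma_s$ in which every
non-empty reduced word with at most $|s|$ syllables is non-trivial. We regard the groups
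$Z_{s,t}$ as subgroups of $\Gamma_s$. Let $X$ be the disjoint union of all $\Gamma_s$.

List as $(U_r,a_r,b_r)$, $r\subset\kappa$, all triples $(U,a,b)$ with $a\in U\subset X$
and $b\in X\setminus U$. For each $r$, partition every $\Gamma_s$ into the cosets
$Z_{s,r\cap s}\,x$. In each coset, pair off as many points of $U_r$ as possible, and do
the same with the points outside $U_r$. This defines a permutation $\sigma_r$ of $X$ with
$\sigma_r^2=\mathrm{id}$, which preserves $U_r$ and each of these cosets and fixes at
most two points in each coset.

Let $g_r$ interchange $a_r$ and $b_r$, fix the other points of
$\{a_r,b_r,\sigma_ra_r,\sigma_rb_r\}$, and agree with $\sigma_r$ elsewhere. Then $g_r$ is
an involution and
\begin{equation}\label{eq:kill}
U_r\setminus g_r^{-1}(U_r)=\{a_r\}.
\end{equation}
The group $G$ generated by all $g_r$ is transitive.

\begin{claim}
Given finitely many products $g_{r_l}\cdots g_{r_1}$ with $l\ge1$ and $r_j\ne r_{j+1}$,
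there are $\kappa$ points moved by all of them.
\end{claim}

\begin{proof}
Each product differs from the corresponding product $\sigma_{r_l}\cdots\sigma_{r_1}$ at
finitely many points, so we may work with the latter. Let $L$ be the sum of the lengths
of the products. There are $\kappa$ finite sets $s$ such that $|s|>2L$ and
$r_j\cap s\ne r_{j+1}\cap s$ for all adjacent indices in all the products. We find a
suitable point in each such $\Gamma_s$.

For one of the products and $z_0\in\Gamma_s$, put $z_j=\sigma_{r_j}z_{j-1}$. If
$z_j\ne z_{j-1}$ for all $j$, then $z_l=\gamma_l\cdots\gamma_1z_0$ with
$1\ne\gamma_j\in Z_{s,r_j\cap s}$, and $z_l\ne z_0$ by the choice of $\Gamma_s$. For a
fixed $j$, the equality $z_j=z_{j-1}$ holds for at most $2|\Gamma_s|/|s|$ points $z_0$.
So at most $2L|\Gamma_s|/|s|<|\Gamma_s|$ points of $\Gamma_s$ are fixed by at least one
of the products.
\end{proof}

By the claim the $g_r$ are distinct, so $|G|=2^\kappa$. Every non-empty $\zeta_G$-open
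set contains, up to finitely many points, the set of points moved by each member of some
finite subset of $G\setminus\{1_G\}$. So it has cardinality $\kappa$.

Finally, consider a Hausdorff $G$-topology and a point $a\in X$. Pick $b\ne a$ and
disjoint open sets $U\ni a$ and $V\ni b$, and let $(U,a,b)=(U_r,a_r,b_r)$. By
\eqref{eq:kill}, the open set $U\cap g_r^{-1}(V)$ equals $\{a\}$.
\end{proof}

The next two constructions start from $\lambda=\theta(\kappa,\mu)$ tests on a set $S$ of
cardinality $\mu$ which no coloring passes simultaneously. This property persists when
the tests are replaced by subfamilies of cardinality $\kappa$. So we may assume that the
$\alpha$th test consists of the functions
$$
\{(s_{\alpha,i}(\xi),\e_{\alpha,i}):i<k_\alpha\},\qquad\xi<\kappa,
$$
where $\e_{\alpha,i}\in2$ and, for each $\alpha$, the maps $s_{\alpha,i}:\kappa\to S$,
$i<k_\alpha$, are injections with disjoint ranges.

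\begin{theorem}\label{t:point}
For all infinite cardinals $\kappa\le\mu$, there are a commutative monoid $G$ of
cardinality $\theta(\kappa,\mu)$, a $G$-act $X$ of cardinality $\mu$, and a point
$x_0\in X$ which is non-isolated in $\zeta^\kappa_G$ but isolated in every Hausdorff
$G$-topology.
\end{theorem}

\begin{proof}
Since $\lambda\le2^\kappa$, the power $\kappa^\lambda$ of the discrete space $\kappa$ has
a dense subset $D$ of cardinality $\kappa$. Each non-empty open set contains $\kappa$
disjoint non-empty open sets, and hence $\kappa$ points of $D$. Let $X$ be the disjoint
union of $D$, $S$ and $\{x_0,a_0,a_1,o\}$. Define
$$
g_{\alpha,i}(x_0)=a_{\e_{\alpha,i}},\qquad
g_{\alpha,i}(d)=s_{\alpha,i}(d(\alpha))\mbox{ for }d\in D,
$$
and let $g_{\alpha,i}$ send all other points to $o$. The composition of any two of these
maps is the constant map with value $o$. Adding this map and the identity, we get a
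commutative monoid $G$ with $|G|\le\lambda$.

Let $F\in\F$ and let $C$ be $\kappa$-small. For the finitely many $\alpha$ occurring in
$F$, choose $\xi_\alpha<\kappa$ so that the sets
$\{s_{\alpha,i}(\xi_\alpha):i<k_\alpha\}$ are pairwise disjoint and miss $C$. Take
$d\in D\setminus C$ with $d(\alpha)=\xi_\alpha$ for these $\alpha$. Then the points $fd$,
$f\in F$, are distinct, and $d\in W(F,C)$. So $x_0$ is non-isolated in $\zeta_G^\kappa$.

Suppose that $x_0$ is non-isolated in a Hausdorff $G$-topology. Take disjoint open sets
$U_0\ni a_0$ and $U_1\ni a_1$ which omit $o$. For each $\alpha$, the set
$\bigcap_{i<k_\alpha}g_{\alpha,i}^{-1}(U_{\e_{\alpha,i}})$ is a neighborhood of $x_0$
inside $\{x_0\}\cup D$, so it meets $D$. This means that the characteristic function of
$U_1\cap S$ passes every test, a contradiction. Theorem~\ref{t:zero} now forces
$|G|=\lambda$.
\end{proof}

To make all points isolated at once, we repeat this construction on infinitely many
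layers.

\begin{theorem}\label{t:exact}
There are a monoid $G$ of cardinality $\theta$ and a countable $G$-act which has
non-discrete Zariski $G$-topology but is not $G$-topologizable.
\end{theorem}

\begin{proof}
If $\theta=\cc$, use Theorem~\ref{t:group}. Assume that $\theta<\cc$, and take
$s_{\alpha,i}$ and $\e_{\alpha,i}$ as above for $\kappa=\mu=\w$ and $S=\w$. Fix a free
ultrafilter $p$ on $\w$.

\begin{claim}
There are injections $e^n_\alpha:\w\to\w$, for $n\in\w$ and $\alpha<\theta$, with the
following property. Put $g^n_{\alpha,i}=s_{\alpha,i}\circ e^n_\alpha$, $Q_0=\{p\}$ and
$Q_{n+1}=\{g^n_{\alpha,i}(q):\alpha<\theta,\ i<k_\alpha,\ q\in Q_n\}$. Then the
ultrafilters $g^n_{\alpha,i}(q)$ and $g^n_{\beta,j}(q')$ are distinct whenever
$q,q'\in Q_n$ and $(\alpha,i)\ne(\beta,j)$.
\end{claim}

\begin{proof}
We use recursion on $n$ and, for fixed $n$, on $\alpha$. Let $\mathcal A$ be an almost
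disjoint family of $\cc$ infinite subsets of $\w$. The sets
$\bigcup_{i<k_\alpha}s_{\alpha,i}(M)$, $M\in\mathcal A$, are almost disjoint, so a free
ultrafilter contains at most one of them. There are at most $\theta<\cc$ ultrafilters
$g^n_{\beta,j}(q')$ with $\beta<\alpha$ and $q'\in Q_n$, and all of them are free. Choose
$M\in\mathcal A$ such that $\bigcup_is_{\alpha,i}(M)$ belongs to none of them, and let
$e^n_\alpha$ enumerate $M$. This settles the case $\beta<\alpha$. For $\beta=\alpha$ and
$i\ne j$, the two maps have disjoint ranges.
\end{proof}

Let $X=\w\times(\w\cup\{a_0,a_1\})$, where $a_0,a_1$ are new points. The sets
$\{n\}\times(\w\cup\{a_0,a_1\})$ will be called layers. Define $g_{\alpha,i}:X\to X$ by
$$
g_{\alpha,i}(n,m)=(n+1,g^n_{\alpha,i}(m)),\qquad
g_{\alpha,i}(n,a_0)=g_{\alpha,i}(n,a_1)=(n+1,a_{\e_{\alpha,i}}).
$$
If $B$ is a layer or a one-point subset of $\w\times\w$, let $\chi_B$ send $B$ to $(0,1)$
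and $X\setminus B$ to $(0,0)$. Let $G$ be the monoid generated by all $g_{\alpha,i}$ and
$\chi_B$, so that $|G|\le\theta$.

\begin{claim}
The points $(0,m)$, $m\in\w$, converge along $p$ to $x_0=(0,a_0)$ in $\zeta_G$.
\end{claim}

\begin{proof}
Call a composition of maps $g_{\alpha,i}$, possibly empty, a word. For a word $w$, the
map $m\mapsto w(0,m)$ is injective and takes values in the layer of $wx_0$, while
$wx_0\notin\w\times\w$. Any $f\in G$ which is not a word has the form $h\chi_Bw$ with
$h\in G$ and $w$ a word. Hence it satisfies $f(0,m)=fx_0$ for all but at most one $m$.

It follows that an inequality $fx\ne c$ or $fx\ne gx$ which holds at $x_0$ also holds at
almost all points $(0,m)$, except possibly when $f$ and $g$ are words of the same length
$n+1$. In that case $fx_0\ne gx_0$ implies that their leftmost letters differ. By the
preceding claim, the maps $m\mapsto f(0,m)$ and $m\mapsto g(0,m)$ send $p$ to different
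ultrafilters. So they differ on a set belonging to $p$.
\end{proof}

In a Hausdorff $G$-topology the layers are open and the points of $\w\times\w$ are
isolated, because the maps $\chi_B$ are continuous. Suppose that some $(n,a_j)$ is
non-isolated. It then lies in the closure of $\{n\}\times\w$. Take disjoint open sets
$U_0\ni(n+1,a_0)$ and $U_1\ni(n+1,a_1)$. For each $\alpha$, the neighborhood
$\bigcap_ig_{\alpha,i}^{-1}(U_{\e_{\alpha,i}})$ of $(n,a_j)$ meets $\{n\}\times\w$. Hence
the characteristic function of $\{m\in\w:(n+1,m)\in U_1\}$ passes all the tests, a
contradiction. So $X$ is not $G$-topologizable, and $|G|=\theta$ by
Theorem~\ref{t:zero}.
\end{proof}

Two simpler examples concern metrizability and normality. In both of them a
characteristic function is regarded as a self-map of $X$ with values $0,1\in X$.

\begin{example}\label{ex:metric}
Let $\mathcal B$ be a base of a free filter on an infinite cardinal $S$ which has no
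infinite pseudo-intersection. Give $X=S\cup\{\infty\}$ the topology in which the points
of $S$ are isolated and the sets $B\cup\{\infty\}$, $B\in\mathcal B$, form a base at
$\infty$. Let $G$ be generated by the characteristic functions of these sets and of the
one-point subsets of $S$. Our topology is a non-discrete Hausdorff $G$-topology, and every
Hausdorff $G$-topology contains it. None of them has a non-trivial convergent sequence, so
every metrizable $G$-topology is discrete. We can take $S=\w$ and $|G|=\pp$, or $S=\w_1$
with the co-countable filter and $|G|=\aleph_1$.
\end{example}

\begin{example}\label{ex:normal}
Let $\lambda\le\cc<2^\lambda$, and let $\{M_\alpha:\alpha<\lambda\}$ be an almost disjoint
family of infinite subsets of $\w$. Consider the Mr\'owka space
$X=\w\cup\{p_\alpha:\alpha<\lambda\}$, in which $K_\alpha=M_\alpha\cup\{p_\alpha\}$ is a
clopen convergent sequence with limit $p_\alpha$. Let $G$ be generated by the
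characteristic functions of the sets $K_\alpha$ and $\{n\}$, $n\in\w$, together with one
map for each pair $\alpha,\beta$ which sends $K_\alpha$ homeomorphically onto $K_\beta$
and the rest of $X$ to $0$. Then $|G|=\lambda$ and $X$ is $G$-topologizable.

A non-discrete Hausdorff $G$-topology contains the Mr\'owka topology. In it one of the
points $p_\alpha$, and hence each of them, lies in the closure of $\w$. So it is separable
and has a closed discrete subset of cardinality $\lambda$. By Jones' lemma (see
\cite{Eng}), it is not normal.
\end{example}

\section{$G$-topologizability of acts over uncountable monoids}\label{s:main}

We can now state the main results. The first one strengthens (B).

\begin{theorem}\label{main0}
Let $X$ be a $G$-act with $|X|\ge\kappa$ and $|G|<\theta(\kappa,|X|)$; the last inequality
always holds if $|G|\le\kappa$. For $x_0\in X$ and $A\subset X\setminus\{x_0\}$, the
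following conditions are equivalent:
\begin{enumerate}
\item $x_0$ lies in the $\zeta^\kappa_G$-closure of $A$;
\item $x_0$ lies in the closure of $A$ in some Hausdorff $G$-topology in which all
$\kappa$-small sets are closed.
\end{enumerate}
If $|G|\le\kappa$, they are also equivalent to:
\begin{enumerate}
\item[(3)] there are $2^{2^\kappa}$ topologies as in \textup{(2)} which are
zero-dimensional, hereditarily paracompact and of countable pseudocharacter.
\end{enumerate}
For every $\mu\ge\kappa$, the implication $(1)\Ra(2)$ fails for some act of cardinality
$\mu$ over a monoid of cardinality $\theta(\kappa,\mu)$.
\end{theorem}

\begin{proof}
A topology as in (2) contains $\zeta^\kappa_G$, so $(3)\Ra(2)\Ra(1)$. The topologies
$\tau\vee\zeta_G^\kappa$ from Theorem~\ref{t:zero} give $(1)\Ra(2)$, and
Theorem~\ref{t:forest} gives $(1)\Ra(3)$. The last statement follows from
Theorem~\ref{t:point} with $A=X\setminus\{x_0\}$.
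\end{proof}

\begin{remark}
By Proposition~\ref{p:compare}, the hypothesis of (B) implies (1) for
$A=X\setminus\{x_0\}$, and by Example~\ref{ex:groups} it is strictly stronger. The one
feature of (B) that we do not retain is the choice of an uncountable pseudocharacter. It
cannot be retained under (1): for the act $\Sigma_3^\w$ of Example~\ref{ex:groups}, every
Hausdorff $G$-topology has countable pseudocharacter.
\end{remark}

Theorem~\ref{main0}, Proposition~\ref{p:compare}(2) and Example~\ref{ex:groups} give the
next corollary. Its second part contains the theorem of Zelenyuk \cite{Zel07} quoted in
the first section.

\begin{corollary}
Let a group $G$ with $|G|\le\kappa$ act on $X$, and suppose that some point has no
$\kappa$-small Zariski neighborhood. Then $X$ has $2^{2^\kappa}$ non-discrete
zero-dimensional hereditarily paracompact $G$-topologies. In particular, every infinite
group $\Gamma$ has $2^{2^{|\Gamma|}}$ such topologies with continuous two-sided shifts and
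continuous inversion.
\end{corollary}

For $\kappa=\w$, Theorem~\ref{main0} says that $\zeta_G$ is the intersection of all
Hausdorff $G$-topologies whenever $|G|<\theta(\w,|X|)$. The second main result
strengthens (A) and answers Problem~\ref{pr1} completely for countable sets.

\begin{theorem}\label{main}
Consider the following properties of an infinite $G$-act $X$:
\begin{enumerate}
\item $\zeta_G$ is non-discrete;
\item $X$ is $G$-topologizable;
\item $X$ has $2^\cc$ non-discrete zero-dimensional Hausdorff $G$-topologies;
\item $X$ has $2^\cc$ non-discrete hereditarily normal $G$-topologies;
\item $X$ has a non-discrete metrizable $G$-topology;
\item $X$ has a non-discrete ultrametric for which all shifts are Lipschitz.
\end{enumerate}
For arbitrary $X$, properties \textup{(1)--(3)} are equivalent if $|G|<\theta(\w,|X|)$,
properties \textup{(1)--(4)} are equivalent if $|G|<\pp$, and all six are equivalent if
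$G$ is countable.

For countable $X$, properties \textup{(1)--(4)} are equivalent if $|G|<\theta$, and all
six are equivalent if $|G|<\pp$. Both bounds are exact: on a countable set, $(1)\Ra(2)$
fails for a monoid of cardinality $\theta$, and $(2)\Ra(5)$ fails for a monoid of
cardinality $\pp$.
\end{theorem}

\begin{proof}
Each of (3)--(6) implies (2), and $(2)\Ra(1)$ and $(6)\Ra(5)$ are clear. If (1) holds,
then $X\setminus\{x_0\}$ $\w$-accumulates at some $x_0$. Under the respective assumptions,
Theorems~\ref{t:zero}, \ref{t:normal} and \ref{t:metric} give (3), (4) and (6); recall
that $\pp\le\theta(\w,|X|)$. Countable regular spaces are hereditarily normal, so
$(3)\Ra(4)$ for countable $X$. Exactness follows from Theorem~\ref{t:exact} and
Example~\ref{ex:metric}.
\end{proof}

\begin{corollary}\label{c:answer}
Problem~\ref{pr2} has a negative answer for a faithful transitive action of a group of
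cardinality $\cc$ on a countable set. Under Martin's Axiom it has a positive answer for
all acts over monoids of cardinality $<\cc$. For monoids of cardinality $\aleph_1$, and
likewise for groups of cardinality $\aleph_1$, the answer is independent of ZFC.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{t:group} for $\kappa=\w$. The second follows from
Theorem~\ref{main}, since Martin's Axiom implies $\pp=\cc$. So for cardinality $\aleph_1$
the answer is negative under CH and positive under Martin's Axiom with $\cc>\aleph_1$.
\end{proof}

For a free action of an infinite group the answer is positive in ZFC. Indeed, $\zeta_G$ is
then the cofinite topology and $|X|\ge|G|$, so Theorem~\ref{main0} applies with
$\kappa=|G|$.

\begin{remark}
For uncountable $X$, the implication $(1)\Ra(5)$ fails already for $|G|=\aleph_1$, by
Example~\ref{ex:metric}. Nor can $(1)\Ra(4)$ be proved in the whole range
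$|G|<\theta(\w,|X|)$. To see this, add $\aleph_2$ Cohen reals to a model of CH and
$2^{\aleph_1}=\aleph_3$. Any $\aleph_1$ many $\w$-tests on $\w_1$ appear after $\aleph_1$
of these reals have been added, and a further $\aleph_1$ of them provide a coloring which
passes these tests. So $\aleph_1<\theta(\w,\aleph_1)$, while Example~\ref{ex:normal}
applies with $\lambda=\aleph_1$.
\end{remark}

Two questions remain open. By Proposition~\ref{p:bounds}, a negative answer to the first
requires $\mathfrak d\le\theta<\rp$.

\begin{problem}
Is the equality $\theta=\rp$ provable in ZFC?
\end{problem}

\begin{problem}
Can the monoid of cardinality $\theta$ in Theorem~\ref{t:exact} always be chosen to be a
group?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BP} T.~Banakh, I.~Protasov, {\em Zariski topologies on groups}, arXiv:1001.0601.

\bibitem{BPS} T.~Banakh, I.~Protasov, O.~Sipacheva, {\em Topologizations of a set endowed
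with an action of a monoid}, arXiv:1112.5729.

\bibitem{Bell} M.G.~Bell, {\em On the combinatorial principle $P(\cc)$}, Fund. Math. 114
(1981), 149--157.

\bibitem{Blass} A.~Blass, {\em Combinatorial cardinal characteristics of the continuum},
in: Handbook of Set Theory, Springer, Dordrecht, 2010, pp.~395--489.

\bibitem{Cam} P.J.~Cameron, {\em Filters, topologies, the Rado graph and the Urysohn
space}, arXiv:2602.22864.

\bibitem{DI} J.~Dutka, A.~Ivanov, {\em Topologizable structures and Zariski topology},
Algebra Universalis 79 (2018).

\bibitem{Eng} R.~Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{Hesse} G.~Hesse, {\em Zur Topologisierbarkeit von Gruppen}, Dissertation, Univ.
Hannover, 1979.

\bibitem{HS} N.~Hindman, D.~Strauss, {\em Algebra in the Stone--\v Cech
Compactification}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{HMM} M.~Hru\v s\'ak, D.~Meza-Alc\'antara, H.~Minami, {\em Pair-splitting,
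pair-reaping and cardinal invariants of $F_\sigma$-ideals}, J. Symbolic Logic 75 (2)
(2010), 661--677.

\bibitem{Kot} M.V.~Kotov, {\em Topologizability of countable equationally Noetherian
algebras}, Algebra and Logic 52 (2) (2013).

\bibitem{Mar} A.A.~Markov, {\em On unconditionally closed sets}, Mat. Sb. 18 (1) (1946),
3--28.

\bibitem{MS} D.A.~Martin, R.M.~Solovay, {\em Internal Cohen extensions}, Ann. Math. Logic
2 (1970), 143--178.

\bibitem{Mek} A.H.~Mekler, {\em Groups embeddable in the autohomeomorphisms of
$\mathbb Q$}, J. London Math. Soc. (2) 33 (1986), 49--58.

\bibitem{Mil} E.W.~Miller, {\em On a property of families of sets}, C. R. Soc. Sci.
Varsovie 30 (1937), 31--38.

\bibitem{Min} H.~Minami, {\em Around splitting and reaping for partitions of $\w$}, Arch.
Math. Logic 49 (4) (2010), 501--518.

\bibitem{Pod} K.-P.~Podewski, {\em Topologisierung algebraischer Strukturen}, Rev.
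Roumaine Math. Pures Appl. 22 (9) (1977), 1283--1290.

\bibitem{Pos} B.~Posp\'\i\v sil, {\em Remark on bicompact spaces}, Ann. of Math. (2) 38
(4) (1937), 845--846.

\bibitem{Sav} D.I.~Saveliev, {\em Hindman's finite sums theorem and its application to
topologizations of algebras}, arXiv:1810.01947.

\bibitem{Tai} A.D.~Taimanov, {\em On topologizations of countable algebras}, Dokl. Akad.
Nauk SSSR 243 (1978), 284--286.

\bibitem{Zel07} Y.~Zelenyuk, {\em On topologizing groups}, J. Group Theory 10 (2) (2007),
235--244.

\bibitem{Zel11} Y.~Zelenyuk, {\em Ultrafilters and Topologies on Groups}, de Gruyter,
Berlin, 2011.

\end{thebibliography}
\end{document}
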